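\documentclass[a4paper,12pt,reqno,oneside]{amsart}

\usepackage{typearea}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{addendum}[theorem]{Addendum}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Int}{Int}
\def\x{\times}
\def\but{\setminus}
\def\eps{\varepsilon}
\def\phi{\varphi}
\def\emptyset{\varnothing}
\renewcommand{\:}{\colon}
\def\R{\mathbb{R}}

\begin{document}

\title{Lifting generic maps to embeddings. One coordinate at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Melikhov's theorem that for $m\ge n$ and $2(m+k)\ge 3(n+1)$, an equivariant
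map from the double point locus of a generic map $f\:N^n\to M^m$ to $S^{k-1}$ guarantees that $f$
lifts to an embedding in $M\x\R^k$.
The $k$ coordinates of the lift are found one after another, by the Gromov--Eliashberg method of
removal of singularities.
The argument also shows that in the smooth case no restriction on the singularities of $f$ is needed.
\end{abstract}

\maketitle

\section{Introduction}

As in \cite{Me}, we say that $f\:N\to M$ is a PL (smooth) {\it $k$-prem} if $f\x g\:N\to M\x\R^k$ is
a PL (smooth) embedding for some $g\:N\to\R^k$.
The double and triple point loci of $f$ are
\begin{align*}
\Delta_f&=\{(x,y)\in N^2\mid f(x)=f(y),\ x\ne y\},\\
\Delta^{(3)}_f&=\{(x,y,z)\in N^3\mid f(x)=f(y)=f(z),\ x,y,z\text{ pairwise distinct}\}.
\end{align*}
If $f\x g$ is injective, the direction of $g(y)-g(x)$ defines a map $\tilde g\:\Delta_f\to S^{k-1}$.
It is {\it equivariant}, that is, it changes sign when $x$ and $y$ are exchanged.
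We are concerned with the converse.

\begin{maintheorem}\label{th1}
Let $m\ge n$ and $2(m+k)\ge 3(n+1)$, and let $f\:N^n\to M^m$ be either

(a) a generic PL map from a compact polyhedron to a PL manifold, or

(b) a generic smooth map from a compact smooth manifold to a smooth manifold.

\noindent
If $\Delta_f$ admits an equivariant map to $S^{k-1}$, then $f$ is a PL, respectively smooth, $k$-prem.
\end{maintheorem}

The word ``generic'' has the same meaning as in \cite[\S2]{Me}.
Thus (b) asserts that the implication holds for all $f$ in some open dense subset of $C^\infty(N,M)$.
The PL definition is recalled in Appendix \ref{app}.

Theorem \ref{th1} contains all three parts of S. A. Melikhov's theorem \cite[Theorem 1]{Me}.
Part (a) is the same as his.
He proved (b) for generic fold maps, and for generic maps with $3n-2m\le k$.
(Fold maps form an open subset of $C^\infty(N,M)$, so the former case does follow from (b).)
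Part (b) also confirms the conjecture, recorded in \cite[Remark 1.7]{Me}, that $4n-3m\le k$ suffices.

The inequality $2(m+k)\ge 3(n+1)$ can be rewritten as
\[3n-2m<2(k-1),\]
and $3n-2m$ is the expected dimension of $\Delta_f^{(3)}$.
This suggests the proof.
View the given equivariant map as $k$ antisymmetric functions on $\Delta_f$ with no common zero.
We want to turn each of them into a difference $g(y)-g(x)$.
When changing one function, we need only keep its sign on the common zero set $Z$ of the other $k-1$.
For $(x,y)$ and $(x,z)$ both to lie in $Z$, the triple point $(x,y,z)$ must satisfy $2(k-1)$ equations,
so after a small perturbation this does not happen.
Then the pairs in $Z$ do not overlap, and $g$ can be prescribed on each of them separately.

In the PL case this argument gives the following.
Recall that a PL map is {\it non-degenerate} if its point-inverses are discrete.

\begin{maintheorem}\label{th2}
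Let $f\:N\to M$ be a non-degenerate PL map of polyhedra, with $N$ compact and
$\dim\Delta^{(3)}_f<2(k-1)$.
Then every equivariant map $\alpha\:\Delta_f\to S^{k-1}$ is equivariantly homotopic to $\tilde g$
for some PL embedding $f\x g\:N\to M\x\R^k$.
\end{maintheorem}

Here and below, a set of negative dimension is empty.
Theorem \ref{th1}(a) follows from Theorem \ref{th2} by general position (Proposition \ref{gen-pl}).
The smooth counterpart of Theorem \ref{th2} is Theorem \ref{smooth}, and the relative versions of both
are in \S\ref{rel}.

A stable map is left-right equivalent to all nearby maps, hence to a generic one.
So Theorem \ref{th1} holds for stable maps too, and we get an answer to \cite[Problem 1.2]{Me2} in
the whole metastable range:

\begin{corollary}
Let $f\:N^n\to M^m$ be a stable smooth map, with $N$ compact, $m\ge n$ and $2(m+k)\ge3(n+1)$.
If $f$ lifts to a topological embedding in $M\x\R^k$, then it lifts to a smooth one.
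\end{corollary}

\begin{remark}
Replacing formal coordinates by genuine ones, one at a time, is the method of removal of singularities
of M. Gromov and Ya.\ Eliashberg \cite{GE}, \cite[\S2.1.1]{Gr}.
Their proof of Haefliger's embedding theorem, written up by A. Sz\H ucs \cite{Sz}, is the model for
the present argument.
What we add is that the method works with $f$ held fixed, and in the PL category as well.
All the general position it requires is obtained from linear perturbations, using the fact that no three
points of a round sphere are collinear.

A single step of the argument is essentially the easy case of maps without triple points
\cite[Remark 1.4]{Me}.
Defining a lift on vertices and extending it linearly is familiar from the case $k=1$;
see \cite[Theorem 5]{Me} and \cite[Theorem 2]{Go}.
\end{remark}

\begin{remark}
The proof in \cite{Me} changes all $k$ coordinates at once by a generalized Whitney trick.
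That trick can create new double points, which are controlled by a further perturbation and a system of
nested neighborhoods.
It is preceded by an induction over the simplexes of the triple point set, and the smooth case is reduced
to it using the PL case and the triangulability of generic smooth maps.
None of these steps is needed here, and the PL and smooth proofs are independent apart from
Lemma \ref{gp}.
No result of \cite{Me} is used.
\end{remark}

\section{Proof of Theorem \ref{th1}: PL case}\label{pl}

In this section we prove Theorem \ref{th2}.

\begin{lemma}\label{gp}
Let $X$ be a smooth manifold of dimension $<2l$.
Let $u,u'\:X\to\R^q$ and $b,b'\:X\to\R^l$ be smooth maps, with $u$ and $u'$ linearly independent
at every point.
Then for almost every linear map $A\:\R^q\to\R^l$, the maps $b+Au$ and $b'+Au'$ have no common zero.
\end{lemma}

\begin{proof}
The pairs consisting of a map $A$ and a common zero form an affine bundle over $X$ with fibers of
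dimension $ql-2l$.
Its total space has dimension $<ql$, so its image in the space of all $A$ has measure zero.
\end{proof}

\subsection{Triangulations}\label{tri}
Let $\Delta_N\subset N^2$ be the diagonal and let $D=\Delta_f\cup\Delta_N$.
Triangulate $f\:N\to f(N)$ by a simplicial map $K\to L$.
Since $f$ embeds every simplex, $D$ is triangulated by the simplexes $D\cap(\sigma\x\sigma')$, where
$\sigma,\sigma'\in K$ and $f(\sigma)=f(\sigma')$, and both projections $D\to N$ are simplicial.
A subdivision of $L$ pulls back to subdivisions of $K$ and $D$.
In this way any subpolyhedron of $D$ can be made a subcomplex, and any PL map on $D$ can be made linear
on the simplexes.

Let $D_0$ be the union of the simplexes of $D$ that miss $\Delta_N$.
Each point of $\Delta_f$ can be written, within its simplex, as
\begin{equation}\label{join}
(1-t)a+tb,\qquad a\in\Delta_N,\quad b\in D_0,\quad 0<t\le1
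\end{equation}
(with $a$ absent if $t=1$).
Moving it linearly to $b$ is an equivariant deformation retraction of $\Delta_f$ onto $D_0$.

Embed $N$ in $\R^q$, once and for all, by sending the vertices of the initial $K$ to the standard basis
vectors and extending linearly.
The coordinates of two points with the same image under $f$ differ by a permutation.
So each point-inverse of $f$ lies on a sphere, and therefore
\begin{equation}\label{indep}
\text{$y-x$ and $z-x$ are linearly independent for all $(x,y,z)\in\Delta_f^{(3)}$.}
\end{equation}

\subsection{Formal lifts}\label{formal-pl}
A {\it formal lift} is a PL map $\Phi\:D\to\R^k$ that satisfies $\Phi(y,x)=-\Phi(x,y)$ and has no zeros
in $\Delta_f$.
For a PL map $g$ from $N$ to a Euclidean space put $\delta g(x,y)=g(y)-g(x)$.
Thus $f\x g\:N\to M\x\R^k$ is an embedding exactly when $\delta g$ is a formal lift.

Approximate $\alpha|_{D_0}$ by a PL map $\beta\:D_0\to\R^k$, and make $\beta$ antisymmetric by averaging.
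Send the point \eqref{join} to $t\beta(b)$, and send $\Delta_N$ to $0$.
This gives a formal lift $\Phi$ such that $\Phi/\|\Phi\|$ is equivariantly homotopic to $\alpha$
on $\Delta_f$.

\begin{lemma}[Main Lemma]\label{main}
Write a formal lift as $(\phi,\Psi)$, where $\phi$ is any one of its coordinates and $\Psi$ consists of
the other $k-1$.
There exist a linear map $A\:\R^q\to\R^{k-1}$ and a PL function $g\:N\to\R$ such that the linear homotopies
\[(\phi,\Psi)\rightsquigarrow(\phi,\Psi+\delta A)\rightsquigarrow(\delta g,\Psi+\delta A)\]
pass through formal lifts.
\end{lemma}

Theorem \ref{th2} follows by applying the lemma to each of the $k$ coordinates of $\Phi$ in turn.
Indeed, a coordinate of the form $\delta g$ keeps this form when the $\delta$ of a linear function is
added to it.

\subsection{Proof of Main Lemma}
{\it Choice of $A$.}
Subdivide so that $\Phi=(\phi,\Psi)$ is linear on the simplexes of $D$.
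The ratio $\|\Phi(x,y)\|/\|y-x\|$ takes the same value at the point \eqref{join} as at $b$.
Since $D_0$ is compact, this ratio has a lower bound $\eps>0$ on $\Delta_f$.
So the first homotopy passes through formal lifts whenever $\|A\|<\eps$.

The set $\Delta_f^{(3)}$ is a finite union of open simplexes of dimension $<2(k-1)$ on which $y-x$, $z-x$,
$\Psi(x,y)$ and $\Psi(x,z)$ are affine.
By \eqref{indep} and Lemma \ref{gp}, we can choose $A$ with $\|A\|<\eps$ so that the zero set $Z\subset D$
of $\Psi+\delta A$ never contains both $(x,y)$ and $(x,z)$ with $x,y,z$ pairwise distinct.
As $Z$ is symmetric, each $y\in N$ has at most one {\it partner}, that is, a point $x\ne y$ with $(x,y)\in Z$.

{\it Choice of $g$.}
Subdivide further so that $Z$ is a subcomplex.
For a vertex $y$ of $K$ put $g(y)=\frac12\phi(x,y)$ if $y$ has a partner $x$, and $g(y)=0$ otherwise.
Extend $g$ linearly over the simplexes.
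Then $\delta g=\phi$ at the vertices of $Z$, and so on all of $Z$ by linearity.
Hence the second homotopy is stationary on $Z$.
Off $Z$ it has no zeros, because $\Psi+\delta A$ has none.
\qed

\section{Proof of Theorem \ref{th1}: Smooth case}\label{sm}

Maps into $\Int M$ are open and dense, so we may assume that $\partial M=\emptyset$.
Until \S\ref{boundary} we also assume that $\partial N=\emptyset$.

\subsection{Secants}
Embed $N$ in the unit sphere $S^{q-1}\subset\R^q$.
Let $\check N$ be the closure in $N\x N\x S^{q-1}$ of the set of {\it secants} $p=(x,y,u)$, where $x\ne y$ and
$u=(y-x)/\|y-x\|$.
This is the usual spherical blowup of $N^2$ along the diagonal.
It is a compact manifold whose boundary is the unit tangent bundle $SN=\{(x,x,u)\}$.
Put $\pi(x,y,u)=x$ and $\tau(x,y,u)=(y,x,-u)$.
We call a map $\Phi$ from $\check N$ to a Euclidean space {\it odd} if $\Phi\tau=-\Phi$.
For a smooth map $g$ from $N$ to a Euclidean space, we now write
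\[\delta g(x,y,u)=\frac{g(y)-g(x)}{\|y-x\|}\quad\text{for }x\ne y,\qquad \delta g(x,x,u)=dg_x(u).\]
This map is odd, and smooth by Hadamard's lemma.
For linear $A$ we have $\delta A=Au$.

Two kinds of configurations play the role of triple points.
\begin{itemize}
\item $X$ is the set of pairs $(p,p')\in\check N^2$ with $\pi(p)=\pi(p')$ and $p'\notin\{p,\tau p\}$.
It is the union of four manifolds of dimension $\le3n$, according to which of $p$, $p'$ lie in $SN$.
\item $Y$ is the set of unit vectors $\xi=(\dot x,\dot u)$, tangent to $SN$ at a point $p=(x,x,u)$, such that
$\dot x\in\R u$.
It is a manifold of dimension $3n-2$.
\end{itemize}

\begin{lemma}\label{sphere}
The directions $u$, $u'$ of $p$, $p'$ are linearly independent for every $(p,p')\in X$.
The vectors $u$, $\dot u$ are linearly independent for every $\xi\in Y$.
\end{lemma}

\begin{proof}
Since $N$ lies in the unit sphere, $y=x-2\langle x,u\rangle u$ on $\check N$.
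So $u'=\pm u$ implies $y'=y$, and then $p'$ is $p$ or $\tau p$.
On $SN$ we have $\|u\|=1$ and $\langle x,u\rangle=0$.
Differentiating gives $\dot u\perp u$ and $\langle\dot x,u\rangle=-\langle x,\dot u\rangle$.
If $\dot u=0$, then $\dot x\perp u$ and $\dot x\in\R u$, which contradicts $\xi\ne0$.
\end{proof}

For a smooth map $f\:N\to M$ let
\[\check\Sigma_f=\{(x,x,u)\in SN\mid df_x(u)=0\},\qquad \check\Delta_f=\Delta_f\cup\check\Sigma_f\subset\check N.\]
If we embed $M$ in some $\R^d$, then $\check\Delta_f$ is the zero set of $\delta f$; in particular, it is compact.
Near any of its points it is also the zero set of $\delta(\psi f)$, where $\psi$ is a chart of $M$.

Following Porteous \cite{Por} (see also Ronga \cite{Ro}), we call $f$ {\it fully $1$-transverse} if
$(x,x,u)\mapsto df_x(u)$ is transverse to zero as a section of $(f\pi)^*TM$ over $SN$.
This is an open condition on $f$.
It implies that $\check\Sigma_f$ is a closed manifold, and that a neighborhood of $\check\Sigma_f$ in
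$\check\Delta_f$ is a manifold with boundary $\check\Sigma_f$.
For such $f$ put
\[X_f=X\cap(\check\Delta_f\x\check\Delta_f),\qquad Y_f=Y\cap T\check\Sigma_f.\]

\begin{theorem}\label{smooth}
Let $f\:N\to M$ be fully $1$-transverse, and suppose that $X_f$ and $Y_f$ are covered by finitely many
submanifolds of $X$ and $Y$ of dimension $<2(k-1)$.
Then every equivariant map $\alpha\:\Delta_f\to S^{k-1}$ is equivariantly homotopic to $\tilde g$
for some smooth embedding $f\x g\:N\to M\x\R^k$.
\end{theorem}

\subsection{Formal lifts}\label{formal-sm}
A {\it formal lift} of $f$ is now a smooth odd map $\Phi\:\check N\to\R^k$ with no zeros in $\check\Delta_f$.
Thus $\delta g$ is a formal lift exactly when $f\x g$ is an injective immersion, that is, a smooth embedding.

If $f$ is fully $1$-transverse, an invariant collar of $\check\Sigma_f$ gives an equivariant homotopy
\begin{equation}\label{collar}
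\theta_t\:\check\Delta_f\to\check\Delta_f,\qquad\theta_0=\id,\qquad
\theta_t(\check\Delta_f)\subset\Delta_f\ \text{ for }t>0.
\end{equation}
Extend $\alpha\theta_1$ to a map $\check N\to\R^k$, approximate it by a smooth map, and take the odd part.
This gives a formal lift $\Phi$ such that $\Phi/\|\Phi\|$ is equivariantly homotopic to $\alpha$ on $\Delta_f$.
So Theorem \ref{smooth} follows, as before, once we prove Lemma \ref{main} in the present setting, with
``smooth'' in place of ``PL''.

\subsection{Proof of Main Lemma}\label{main-sm}
{\it Choice of $A$.}
Since $\check\Delta_f$ is compact, the first homotopy passes through formal lifts for all small $A$.
For almost every $A$, the map $\Psi'=\Psi+Au$ has the following properties.
\begin{enumerate}
\item[(i)] There is no $(p,p')\in X_f$ with $\Psi'(p)=\Psi'(p')=0$.
\item[(ii)] There is no $\xi\in Y_f$, based at $p$, with $\Psi'(p)=0$ and $d\Psi'(\xi)=0$.
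\item[(iii)] Zero is a regular value of $\Psi'|_{\check\Sigma_f}$.
\end{enumerate}
Indeed, (i) and (ii) follow from Lemmas \ref{gp} and \ref{sphere}, as $d\Psi'(\xi)=d\Psi(\xi)+A\dot u$.
Property (iii) follows from the parametric transversality theorem, as $u\ne0$.
Fix a small $A$ with these properties.

{\it Choice of $g$.}
The function $\phi$ does not vanish on the compact set $Z=\{p\in\check\Delta_f\mid\Psi'(p)=0\}$.
So $Z=Z_+\sqcup\tau Z_+$, where $Z_+=Z\cap\{\phi>0\}$ is compact.
It suffices to find $g$ with $\delta g>0$ on $Z_+$, for then $\delta g$ and $\phi$ have the same sign on $Z$.

By (iii), $\Gamma=Z_+\cap SN$ is a compact manifold.
By (i), $\pi$ is injective on $\Gamma$.
By (ii), every nonzero tangent vector $(\dot x,\dot u)$ of $\Gamma$ has $\dot x\notin\R u$.
Hence $\pi$ embeds $\Gamma$ in $N$, and $u$ is a vector field along $\pi(\Gamma)$ which is nowhere tangent to it.
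So there is a smooth function $g_0$ that vanishes on $\pi(\Gamma)$ and has $dg_0(u)>0$ there:
such functions exist locally, and a partition of unity preserves both properties.
Thus $\delta g_0>0$ on $\Gamma$.

The set $Q=Z_+\cap\{\delta g_0\le0\}$ is therefore compact and lies in $\Delta_f$.
The set $\pi(\tau Q)$ of its second endpoints is disjoint from $\pi(Z_+)$.
Indeed, suppose that $\pi(\tau p)=\pi(p')$ with $p\in Q$ and $p'\in Z_+$.
Then $p'\ne\tau p$ because of the sign of $\phi$, and $p'\ne p$ because the endpoints of $p$ are distinct.
So $(\tau p,p')\in X_f$, contrary to (i).

Take a smooth function $h\ge0$ on $N$ that vanishes near $\pi(Z_+)$ and is positive on $\pi(\tau Q)$.
Then $\delta h\ge0$ on $Z_+$ and $\delta h>0$ on $Q$.
For large $\lambda$, the function $g=g_0+\lambda h$ has $\delta g>0$ on $Z_+$.
\qed

\subsection{Generic maps}

\begin{lemma}\label{dense}
If $3n-2m<2(k-1)$, the maps that satisfy the hypotheses of Theorem \ref{smooth} are dense in $C^\infty(N,M)$.
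\end{lemma}

\begin{proof}
Let $\rho$ be the projection of a tubular neighborhood of $M$ in $\R^d$.
Given $f$, consider the maps $f_A=\rho\circ(f+A)$ for small affine maps $A\:\R^q\to\R^d$.
Locally $\check\Delta_{f_A}$ is the zero set of $F=\delta(\psi f_A)$, with $\psi$ a chart of $M$.
Let $J_z\:\R^d\to\R^m$ be the differential of $\psi\rho$ at $f(z)+A(z)$; it is onto.

Fix $x\in N$ and vary $A$ in the direction $z\mapsto B(z-x)$, where $B$ is linear.
The resulting variation of $\psi f_A(z)$ is $J_zB(z-x)$.
Hence that of $F(x,y,u)$ is $J_yBu$.
For $\xi\in Y$ based at $(x,x,u)$, the variation of $dF(\xi)$ is
\[J_xB\dot u+dJ_x(u)B\dot x+dJ_x(\dot x)Bu,\]
where the last two terms depend on $B$ only through $Bu$, since $\dot x\in\R u$.
By Lemma \ref{sphere}, the vectors $Bu$, $Bu'$ can be chosen freely, and so can $Bu$, $B\dot u$.
Therefore the three expressions
\[F(p)\ \text{ on }SN,\qquad\big(F(p),F(p')\big)\ \text{ on }X,\qquad\big(F(p),dF(\xi)\big)\ \text{ on }Y\]
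are submersive in $A$ wherever they vanish.
By parametric transversality, for almost every $A$ zero is a regular value of each of them (on each of
the four pieces, in the case of $X$).
Then $f_A$ is fully $1$-transverse, and $X_{f_A}$ and $Y_{f_A}$ are finite unions of submanifolds of
dimension $\le3n-2m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}(b)]
The set $P\subset C^\infty(N,M)$ of smooth $k$-prems is open, because smooth embeddings of $N$ form an open set.
So its frontier is closed and nowhere dense.
Consequently the fully $1$-transverse maps that do not lie in this frontier form an open dense set.

Let $f$ belong to this set, and let $\Delta_f$ admit an equivariant map to $S^{k-1}$.
By \S\ref{formal-sm}, $f$ has a formal lift $\Phi$, which means that $(\delta f,\Phi)$ has no zeros on $\check N$.
By compactness, $\Phi$ is also a formal lift of every $f'$ near $f$, and so gives an equivariant map
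$\Delta_{f'}\to S^{k-1}$.
By Lemma \ref{dense} and Theorem \ref{smooth}, $f$ lies in the closure of $P$.
Since $f$ is not in the frontier, $f\in P$.
\end{proof}

\subsection{Manifolds with boundary}\label{boundary}
If $\partial N\ne\emptyset$, attach a thin open collar to get $N^+\supset N=\{\nu\ge0\}$, where zero is
a regular value of the function $\nu$.
Embed $N^+$ in the sphere and extend $f$ to $f^+\:N^+\to M$.
Define $\check N$, $\check\Delta_f$, $\check\Sigma_f$, $X_f$ and $Y_f$ as the parts of the corresponding sets for
$N^+$ and $f^+$ in which all endpoints lie in $N$; the submanifolds in Theorem \ref{smooth} are
taken in the sets $X$, $Y$ of $N^+$.
In the definition of full $1$-transversality, require transversality also for the restriction of the section
to $SN|_{\partial N}$.
This condition is still open, and the proof of Lemma \ref{dense} shows that it is dense.
Now $\check\Sigma_f$ is a compact manifold with boundary.
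In (iii) require regularity also on $\partial\check\Sigma_f$, so that $\Gamma$ is a compact manifold with boundary.

The only step that needs a new argument is \eqref{collar}.
Near $\check\Sigma_f$, the set $\check\Delta_{f^+}$ is a manifold with boundary $\{r=0\}$, where $r=\|y-x\|$, and
$\check\Delta_f$ is cut out of it by $\nu(x)\ge0$ and $\nu(y)\ge0$.
At each point of $\check\Sigma_f$ there is a tangent vector that has positive derivative on those of
$r$, $\nu(x)$, $\nu(y)$ which vanish there.
Namely, take a vector tangent to $\check\Sigma_f$, pointing inward if the point is in $\partial\check\Sigma_f$,
and tilt it slightly toward $r>0$.
These conditions are open, convex and $\tau$-invariant.
A partition of unity and averaging give an invariant vector field that satisfies them near $\check\Sigma_f$.
Cut it off by an invariant function equal to $1$ on $\check\Sigma_f$; its flow is $\theta_t$.

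\section{The relative version}\label{rel}

Theorem 1 of \cite{Me} is derived there from a relative statement \cite[Theorem 3.1]{Me}.
We have not needed it, but the same proofs give it.
Let $M_\star\subset M$ be closed, and put $N_\star=f^{-1}(M_\star)$ and $f_\star=f|_{N_\star}$.

\begin{addendum}
In Theorems \ref{th2} and \ref{smooth}, suppose that $f_\star\x e\:N_\star\to M\x\R^k$ is a PL (smooth)
embedding and that $\alpha$ extends $\tilde e$.
Then $g$ can be chosen to extend $e$, and the homotopy to be stationary on $\Delta_{f_\star}$, in
the following cases.

(a) In Theorem \ref{th2}, $M_\star$ is a subpolyhedron.
Here non-degeneracy and the bound on triple points are required only of $f|_{N\but N_\star}$.

(b) In Theorem \ref{smooth}, $M_\star$ and $N_\star$ are codimension zero submanifolds, and $f\pi$ is
transverse to $\partial M_\star$ on $\check\Sigma_f$ and on $\partial\check\Sigma_f$.
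\end{addendum}

The hypotheses of (a) are among those that spell out genericity in \cite[Remark 3.7]{Me}.
The transversality in (b) is generic.
The hypotheses of Theorem \ref{smooth} are dense and invariant under left-right equivalence when
$3n-2m<2(k-1)$.
So they hold for stable maps, which include generic fold maps \cite{Mo}, \cite{Ma}.

\begin{proof}[Proof of (a)]
Replacing $N$ by the closure of $N\but N_\star$, we may assume that $f$ is non-degenerate.
Choose $K\to L$ so that $N_\star$ is a subcomplex and $e$ is linear on its simplexes, and subdivide
barycentrically before embedding $N$ in $\R^q$.
The deformation retraction in \S\ref{tri} does not change the values of $\tilde e$.
In \S\ref{formal-pl}, multiply $\alpha|_{D_0}$ by a positive invariant function that equals $\|\delta e\|$
over $M_\star$, and let $\beta$ approximate the product and agree with it over $M_\star$.
Then $\Phi=\delta e$ over $M_\star$, and the homotopy to $\alpha$ is stationary there.

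In the Main Lemma use only maps $A$ that vanish on $N_\star$; that is, discard the coordinates of $\R^q$ that
correspond to vertices in $N_\star$.
The points of a point-inverse outside $N_\star$ still have equal norms.
They also remain distinct: they lie in different open simplexes of equal dimension of the unsubdivided
complex, and are told apart by the coordinates of the barycenters of these simplexes.
So \eqref{indep} still holds outside $N_\star$, and partners are unique there.
At the vertices in $N_\star$ let $g$ equal the relevant coordinate of $e$, and at the other vertices
define it as before.
Again $\delta g=\phi$ on $Z$, and nothing changes over $M_\star$.
\end{proof}

\begin{proof}[Proof of (b)]
Extend $e$ smoothly over $N$, and let $\check\Delta_\star$ be the part of $\check\Delta_f$ over $M_\star$.
Write $M_\star=\{\nu_\star\ge0\}$, with zero a regular value, and add $\nu_\star(f(x))$ to the functions
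$r$, $\nu(x)$, $\nu(y)$ of \S\ref{boundary}.
The transversality hypothesis provides the required tangent vectors, and the resulting $\theta_t$ maps
$\check\Delta_\star$ into itself.
Hence $(\Delta_f,\Delta_{f_\star})\subset(\check\Delta_f,\check\Delta_\star)$ is an equivariant homotopy
equivalence of pairs.
By Borsuk's homotopy extension theorem, $\alpha$ is then equivariantly homotopic rel $\Delta_{f_\star}$ to
the restriction of an odd map $\check\alpha\:\check\Delta_f\to S^{k-1}$ that equals $\delta e/\|\delta e\|$ on
$\check\Delta_\star$.
Blending a smooth odd approximation of $\check\alpha$ with $\delta e$, we get a formal lift $\Phi_0$ that has
$\langle\Phi_0,\check\alpha\rangle>0$ on $\check\Delta_f$ and equals $\delta e$ on the part of $\check\Delta_f$
over a neighborhood $U$ of $M_\star$.

The $k$ applications of the Main Lemma give a path of formal lifts $\Phi_t$, $t\in[0,1]$, which we
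parametrize smoothly.
Perform the same operations on $e$: add $A$ to $k-1$ of its coordinates, move the remaining one linearly
to the new function, and so on.
This gives a path $e_t\:N\to\R^k$ with $e_0=e$, such that $\Phi_t=\delta e_t$ on $\check\Delta_f$ over $U$, and
$\Phi_1=\delta e_1$ everywhere.
Let $\mu\:M\to[0,1]$ be smooth, equal to $0$ on $M_\star$ and to $1$ off $U$, and put $g(x)=e_{\mu(f(x))}(x)$.
For $p\in\check\Delta_f$ over $w\in M$ we have $\delta g(p)=\Phi_{\mu(w)}(p)\ne0$.
So $f\x g$ is an embedding extending $f_\star\x e$, and $\Phi_{t\mu(w)}(p)$ completes the required homotopy.
\end{proof}

\appendix

\section{Generic PL maps}\label{app}

Here we check that the usual general position estimates hold with the definition of ``generic'' in
\cite[\S2.2]{Me}, which is as follows.
Let $K$ and $L$ triangulate a compact polyhedron $N^n$ and a PL manifold $M^m$.
Consider maps $f$ that send each simplex $\sigma\in K$ affinely into a simplex of $L$, and let $\kappa(\sigma)$
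be the smallest such simplex.
It is required that $f^{-1}(\partial\eta)$ be collared in $f^{-1}(\eta)$ for all $\eta\in L$.
The space $C(\kappa)$ of maps with a given $\kappa$ is the product of the open simplexes $\Int\kappa(v)$ over
the vertices $v$ of $K$.
A property is {\it generic} if it holds on an open dense subset of every such $C(\kappa)$.

\begin{proposition}\label{gen-pl}
If $m\ge n$, a generic PL map $f\:N\to M$ is non-degenerate and has $\dim\Delta_f^{(3)}\le3n-2m$.
\end{proposition}

\begin{proof}
Let $c=m-n$.
Every simplex of $L$ of dimension $<m$ is a codimension one face of another.
So the collars give $\dim f^{-1}(\eta)\le\dim\eta-c$ whenever $f^{-1}(\eta)\ne\emptyset$, by downward induction.
Thus $\dim\kappa(\sigma)\ge\dim\sigma+c$ for all $\sigma\in K$.

Realize $L$ linearly in a Euclidean space.
We will meet finitely many affine subspaces $H$ built, by taking affine hulls and intersections, from simplexes
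of $L$ and the images of vertices other than a given vertex $v$.
For each of them we may assume that
\begin{equation}\label{all}
f(v)\in H\quad\text{implies}\quad\kappa(v)\subset H.
\end{equation}
Indeed, this fails only on a semialgebraic subset of $C(\kappa)$ with empty interior, and such a set is
nowhere dense.

Split the vertices of a simplex $\sigma$ into sets $S\ne\emptyset$ and $T$.
Let $H(S,T)$ be the affine hull of all $\kappa(v)$, $v\in S$, and all $f(w)$, $w\in T$.
We claim that
\begin{equation}\label{hull}
\dim H(S,T)\ge\dim\sigma+c.
\end{equation}
For $T=\emptyset$ this was just shown.
Otherwise pick $w\in T$ and use induction on $|T|$.
If $f(w)\notin H(S,T\but w)$, then adding $f(w)$ raises the dimension by one.
If $f(w)\in H(S,T\but w)$, then $H(S,T)=H(S\cup w,T\but w)$ by \eqref{all}.

If $f|_\sigma$ were not injective, the image of some vertex $v$ would lie in the affine hull of the images of
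the others.
This hull has dimension $<\dim\sigma$ and contains $\kappa(v)$ by \eqref{all}, contrary to \eqref{hull}.
So $f$ is non-degenerate.

Let $E_\sigma$ be the affine hull of $f(\sigma)$.
Suppose that a subspace $E$, built as above without using some vertex $v$ of $\sigma$, meets $f(\Int\sigma)$.
The affine hull $H$ of $E$ and the images of the other vertices of $\sigma$ then contains $f(v)$, and hence
$\kappa(v)$.
By \eqref{hull},
\begin{equation}\label{cut}
\dim(E\cap E_\sigma)=\dim E+\dim\sigma-\dim H\le\dim E-c.
\end{equation}

Finally, let a triple point lie in $\Int\sigma_1\x\Int\sigma_2\x\Int\sigma_3$, and write $E_i=E_{\sigma_i}$.
Since $f$ embeds each simplex, no $\sigma_i$ is contained in another.
So by \eqref{cut}, $E_i\cap E_j$ has codimension $\ge c$ in $E_i$ for $i\ne j$.
If $\sigma_1$ has a vertex outside $\sigma_2\cup\sigma_3$, apply \eqref{cut} once more, with $E=E_2\cap E_3$.
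If not, $E_1\cap E_2$ and $E_1\cap E_3$ together span $E_1$, so their codimensions in $E_1$ add.
In both cases $\dim(E_1\cap E_2\cap E_3)\le n-2c=3n-2m$.
\end{proof}

\end{document}
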